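\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}

\def\fm{{\mathfrak m}}
\def\BN{{\mathbb N}}
\def\opp{\operatorname{opp}}
\def\cd{\operatorname{cd}}
\def\CMreg{\operatorname{CMreg}}
\def\Ext{\operatorname{Ext}}
\def\Extreg{\operatorname{Ext.\!reg}}
\def\Hm{\operatorname{H}_{\fm}}
\def\Hmo{\operatorname{H}_{\fm^{\opp}}}
\def\Hom{\operatorname{Hom}}
\def\rate{\operatorname{rate}}
\def\RGm{\operatorname{R}\!\Gamma_{\fm}}
\def\RHom{\operatorname{RHom}}
\def\Tor{\operatorname{Tor}}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Setup}[Lemma]{Setup}
\newtheorem{Observation}[Lemma]{Observation}

\begin{document}

\title[Koszul Veronese subalgebras]
{Koszul Veronese subalgebras of non-commutative algebras}
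\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
High Veronese subalgebras of a noetherian connected graded algebra
generated in degree one are Koszul, provided that local cohomology has
finite cohomological dimension. In particular, this holds whenever
there is a balanced dualizing complex. The reason is a bound,
independent of the module, on how far degrees can rise in one step of
a minimal free resolution.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}
\label{sec:introduction}

\noindent
Mumford, Backelin, and Eisenbud, Reeves, and Totaro have shown, with
increasing precision, that high Veronese subalgebras of a commutative
graded algebra generated in degree one are quadratic, and even Koszul,
see \cite{Mu}, \cite{Ba}, and \cite{ERT}.

Over a commutative Koszul algebra, a sufficiently high truncation of
any finitely generated graded module has a linear free resolution. This
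is due to Avramov and Eisenbud \cite[cor.\ 2]{AE}, following Eisenbud
and Goto \cite{EG}. Together, the two results bring every coherent
sheaf on every projective scheme within reach of linear resolutions.

J\o rgensen \cite[thm.\ 3.1]{Jo} carried the second result over to
non-commutative noetherian Koszul algebras with a balanced dualizing
complex. The first result, which supplies the Koszul algebras, has
lagged behind. Backelin's method applies to any algebra of finite
\emph{rate}, meaning that the degrees in the minimal free resolution of
the ground field grow at most linearly. But finiteness of the rate is
classically proved by means of a presentation over a polynomial
algebra. Kirkman, Won, and Zhang \cite[cor.\ 5.9]{KWZ} proved it for
algebras which are finite over a noetherian connected graded algebra of
finite global dimension, and asked whether this hypothesis can be
removed \cite[question 5.10]{KWZ}.

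This paper proves the non-commutative Mumford-Backelin theorem with no
such hypothesis. Let $A$ be a noetherian connected graded algebra,
generated in degree one, whose local cohomology has finite
cohomological dimension. Then for all large $n$, the Veronese
subalgebra $A^{(n)}$ is Koszul, and each finitely generated graded
$A^{(n)}$-module has finite regularity, hence linear resolutions of its
high truncations. This is theorem \ref{thm:Koszul}. It uses neither a
dualizing complex nor the condition $\chi$ of \cite{AZ}. If there is a
balanced dualizing complex, then theorem \ref{thm:effective} gives
explicit bounds in terms of Castelnuovo-Mumford regularity.

The main step is theorem \ref{thm:jumps}. Let $d$ bound the
cohomological dimension, and let $t_i(M)$ be the top degree of a
generator of the $i$'th module in the minimal free resolution of $M$.
Then there is a constant $c$ such that
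\[
  t_i(M) \leq t_{i-1}(M) + c
  \quad \mbox{for all graded modules $M$ and all $i > d$.}
\]
This comes from theorem \ref{thm:AR}, which identifies finite
cohomological dimension with an Artin-Rees property of free
resolutions.

Cohomological dimension is finite for algebras with a balanced
dualizing complex \cite[thm.\ 6.3]{VdB}, for the algebras of
\cite[cor.\ 5.9]{KWZ} (see \cite[sec.\ 8]{AZ}), and for the algebras of
\cite{Ro}, which violate $\chi$. We know of no connected graded
algebra, noetherian on both sides, for which it is infinite; see
\cite{SV} for this problem and \cite{Si} for a one-sided example. So
the question of Kirkman, Won, and Zhang is not settled here without
hypotheses, but a counterexample would need infinite cohomological
dimension on both sides. We also do not decide whether, for a Koszul
algebra without a dualizing complex, the statement on truncations holds
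before passing to a Veronese subalgebra.

\begin{Setup}
\label{set:blanket}
We fix a field $k$, an integer $d \geq 1$, and a connected $\BN$-graded
$k$-algebra $A$ such that each $\Tor^A_i(k,k)$ is finite dimensional.
The last condition is automatic if $A$ is left or right noetherian.
\end{Setup}

Background on graded algebras and local cohomology can be found in
\cite{AZ} and \cite{VdB}. The following notation will be used.

Modules are graded, and are left-modules unless otherwise stated. We
write $\fm = A_{\geq 1}$ and $M(s)_j = M_{s+j}$, and $M^{\prime}$ is
the graded $k$-dual of $M$. For a graded vector space $W$, set $\deg W
= \sup\{\, j \mid W_j \neq 0 \,\}$, with $\deg 0 = -\infty$. Set
\[
  t_i(M) = \deg \Tor^A_i(k,M), \qquad
  \Extreg M = \sup_i \, (t_i(M) - i),
\]
the algebra being indicated when it is not $A$. The numbers $t_i(k)$
are the same for $k$ as a left- and as a right-module, and we put
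\[
  \gamma = \max_{0 \leq i \leq d} (t_i(k) - i) \geq 0.
\]
A free resolution is linear if its $i$'th module is generated in degree
$i$ for each $i$, and $A$ is Koszul if $\Extreg k = 0$. The Veronese
module $M^{(n)}$ has $(M^{(n)})_j = M_{nj}$. It is a module over
$A^{(n)}$, and $(-)^{(n)}$ is an exact functor.

The local cohomology of a right-module $N$ is
\[
  \Hmo^i(N) = \varinjlim_q \Ext^i_{A^{\opp}}(A/A_{\geq q},N),
\]
and we write $\cd A \leq d$ if this is zero for all $N$ and all $i >
d$. Note that this is a condition on \emph{right}-modules, while our
conclusions concern left-modules. Local cohomology of left-modules is
denoted $\Hm^i$, and Castelnuovo-Mumford regularity is $\CMreg M =
\sup_i \, (\deg \Hm^i(M) + i)$, and similarly on the right. If $A$ is
noetherian with a balanced dualizing complex, then $\CMreg M < \infty$
for finitely generated $M$, and $\CMreg A$ is the same on both sides
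\cite[obs.\ 2.3]{Jo}.

\section{Background results}
\label{sec:background}

\begin{Lemma}
\label{lem:estimates}
The following hold for a module $M$ over any connected graded algebra.
\begin{enumerate}
\item[(i)]
If $U$ is a non-zero finite dimensional right-module, then
\[
  \deg \Tor_i(U,M) \leq \deg U + t_i(M).
\]
\item[(ii)]
If $\cdots \rightarrow L_1 \rightarrow L_0 \rightarrow M \rightarrow 0$
is exact, then
\[
  t_i(M) \leq \max_{0 \leq j \leq i} t_{i-j}(L_j).
\]
\item[(iii)]
If the algebra is Koszul, $M$ is bounded below, and $s \geq \Extreg M$,
then the minimal free resolution of $M_{\geq s}(s)$ is linear.
\end{enumerate}
\end{Lemma}

\begin{proof}
For (i), take a finite filtration of $U$ with quotients $k(-j)$, where
$j \leq \deg U$. For (ii), let $M_1$ be the kernel of $L_0 \rightarrow
M$. Then $t_i(M) \leq \max\{t_i(L_0),t_{i-1}(M_1)\}$, and induction on
$i$ applies.

For (iii), the module $M/M_{\geq s}$ has a finite filtration whose
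quotients are sums of modules $k(-j)$ with $j \leq s-1$. Hence
$t_{i+1}(M/M_{\geq s}) \leq s+i$, and
\[
  t_i(M_{\geq s}) \leq \max\{t_i(M),t_{i+1}(M/M_{\geq s})\} \leq s+i.
\]
By minimality, the $i$'th module in the minimal free resolution of
$M_{\geq s}$ also has no generators in degrees below $s+i$.
\end{proof}

In the next proposition, the Koszul property is due to Backelin
\cite{Ba}, and the estimate for modules is of the kind proved by
Aramova, B\u{a}rc\u{a}nescu, and Herzog \cite{ABH} in the commutative
case. We include a proof which does not use commutativity.

\begin{Proposition}
\label{prp:Veronese}
Let $n \geq 1$ satisfy $t_i(k) \leq 1 + n(i-1)$ for each $i \geq 1$,
and set $V = A^{(n)}$. Then $V$ is Koszul, and each bounded below
$A$-module $M$ has
\[
  \Extreg_V M^{(n)}
  \leq \sup_{j \geq 0} \big( \lceil t_j(M)/n \rceil - j \big).
\]
\end{Proposition}

\begin{proof}
We first show by induction on $i$ that
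\begin{equation}
\label{equ:shifts}
  t^V_i\big(A(-a)^{(n)}\big) \leq \lceil a/n \rceil + i
  \quad \mbox{for each integer $a$.}
\end{equation}
Write $a = nu - b$ with $0 \leq b < n$. Then $u = \lceil a/n \rceil$
and $A(-a)^{(n)} = A(b)^{(n)}(-u)$, so it is enough to show
$t^V_i(A(b)^{(n)}) \leq i$. This is done by a second induction, on $b$.
For $b = 0$ the module is $V$ itself.

Let $1 \leq b < n$. Then $k(b)^{(n)} = 0$, so $A(b)^{(n)} =
\fm(b)^{(n)}$. If $F$ is the minimal free resolution of ${}_Ak$, then
$A(b)^{(n)}$ therefore has a resolution by the $V$-modules
\[
  L_j = F_{j+1}(b)^{(n)}, \qquad j \geq 0.
\]
Since $t_1(k) \leq 1$, the module $L_0$ is a sum of copies of
$A(b-1)^{(n)}$, so $t^V_i(L_0) \leq i$ by the induction on $b$. For $1
\leq j \leq i$, the module $L_j$ is a sum of modules $A(-a)^{(n)}$ with
\[
  a \leq t_{j+1}(k) - b \leq 1 + nj - b \leq nj,
\]
so $t^V_{i-j}(L_j) \leq j + (i-j) = i$ by the induction on $i$. Lemma
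\ref{lem:estimates}(ii) now proves \eqref{equ:shifts}.

Apply $(-)^{(n)}$ to the minimal free resolution of $M$. Lemma
\ref{lem:estimates}(ii) and equation \eqref{equ:shifts} give
\[
  t^V_i(M^{(n)})
  \leq \max_{0 \leq j \leq i} \big( \lceil t_j(M)/n \rceil + i - j \big),
\]
which is the asserted estimate. For $M = k$ we have $M^{(n)} = k$ and
$t_j(k) \leq nj$, so $V$ is Koszul.
\end{proof}

The last lemma is only needed for explicit bounds. It comes from the
proof of \cite[thm.\ 2.5]{Jo}, in which homological degree zero only
involves the first $d$ steps of the resolution of $k$.

\begin{Lemma}
\label{lem:generators}
Suppose that $A$ is noetherian with a balanced dualizing complex and
$\cd A \leq d$. Then each finitely generated module $M$ has
\[
  t_0(M) \leq \CMreg M + \gamma.
\]
\end{Lemma}

\begin{proof}
The spectral sequence $\Tor^A_{-i}(\Hmo^j(A),M) \Rightarrow
\Hm^{i+j}(M)$ of \cite[lem.\ 1.3]{Jo} shows $\Hm^i(M) = 0$ for $i > d$.
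By \cite[prop.\ 1.1]{Jo} there is an isomorphism
\[
  \RHom_A(M,k) \cong \RHom_A(\RGm M,k).
\]
Hence $\Hom_A(M,k) = (k \otimes_A M)^{\prime}$ has a finite filtration
by subquotients of
\[
  \Ext^i_A(\Hm^i(M),k) \cong \Tor^A_i(k,\Hm^i(M))^{\prime},
  \qquad 0 \leq i \leq d.
\]
Computing with the minimal free resolution of $k_A$ gives
\[
  \deg \Tor^A_i(k,\Hm^i(M)) \leq t_i(k) + \CMreg M - i
  \leq \CMreg M + \gamma. \qedhere
\]
\end{proof}

\section{Cohomological dimension and degrees of syzygies}
\label{sec:syzygies}

The following theorem turns the vanishing of local cohomology into a
statement about $\Tor$. The point is that $q$ depends neither on $M$
nor on $i$.

\begin{Theorem}
\label{thm:AR}
The following are equivalent.
\begin{enumerate}
\item[(i)]
$\cd A \leq d$.
\item[(ii)]
For each $p \geq 1$ there is a $q \geq p$ such that the canonical map
\[
  \Tor^A_i(A/A_{\geq q},M) \longrightarrow \Tor^A_i(A/A_{\geq p},M)
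\]
is zero for each module $M$ and each $i > d$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Write $T_p$ for the right-module $A/A_{\geq p}$. Let $F$ be its minimal
free resolution, and let $\Omega_i$ be the image of $F_i \rightarrow
F_{i-1}$. By setup \ref{set:blanket}, each $F_i$ is finitely generated
and has finite dimensional graded pieces.

(i) $\Rightarrow$ (ii). Let $P$ be the complex $F_d \rightarrow \cdots
\rightarrow F_0$. In the derived category of graded right-modules there
is a distinguished triangle
\begin{equation}
\label{equ:triangle}
  \Omega_{d+1}[d] \longrightarrow P \longrightarrow T_p
  \stackrel{\theta}{\longrightarrow} \Omega_{d+1}[d+1].
\end{equation}
The morphism $\theta$ is an element of degree zero in
$\Ext^{d+1}_{A^{\opp}}(T_p,\Omega_{d+1})$, and
\[
  \varinjlim_q \Ext^{d+1}_{A^{\opp}}(T_q,\Omega_{d+1})
  = \Hmo^{d+1}(\Omega_{d+1}) = 0.
\]
So there is a $q \geq p$ for which the composition of $T_q \rightarrow
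T_p$ with $\theta$ is zero. By \eqref{equ:triangle}, the morphism $T_q
\rightarrow T_p$ then factors through $P$ in the derived category.
Hence the map in (ii) factors through the $i$'th homology of $P
\otimes_A M$, and this is zero for $i > d$.

(ii) $\Rightarrow$ (i). Fix $p$ and $i > d$, and take $q$ as in (ii).
By the natural isomorphism $\Ext^i_{A^{\opp}}(-,M^{\prime}) \cong
\Tor^A_i(-,M)^{\prime}$, the map
\begin{equation}
\label{equ:transition}
  \Ext^i_{A^{\opp}}(T_p,N) \longrightarrow \Ext^i_{A^{\opp}}(T_q,N)
\end{equation}
is zero whenever $N$ has the form $M^{\prime}$. This includes $N =
\Omega_i \cong \Omega_i^{\prime\prime}$. For arbitrary $N$, each
homogeneous element of $\Ext^i_{A^{\opp}}(T_p,N)$ is obtained from the
canonical element of $\Ext^i_{A^{\opp}}(T_p,\Omega_i)$ by means of a
homogeneous map $\Omega_i \rightarrow N$. So \eqref{equ:transition} is
zero for every $N$. Since $p$ was arbitrary, $\Hmo^i(N) = 0$.
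\end{proof}

\begin{Observation}
\label{obs:AR}
Let $G$ be a free resolution of $M$, and let $Z_i$ be the kernel of
$G_i \rightarrow G_{i-1}$. Since
\[
  \Tor^A_{i+1}(A/A_{\geq p},M) \cong
  (A_{\geq p}G_i \cap Z_i)/A_{\geq p}Z_i,
\]
condition (ii) says that $A_{\geq q}G_i \cap Z_i \subseteq A_{\geq
p}Z_i$ for all $M$ and all $i \geq d$.

Over commutative local rings, the vanishing of such maps of $\Tor$
modules goes back to Levin \cite{Le}. Artin-Rees bounds along a whole
resolution were studied there by Eisenbud and Huneke \cite{EH}, and
bounds which are uniform in the module were proved by Aberbach, Hosry,
and Striuli \cite{AHS}.
\end{Observation}

Only the case $p = 1$ is needed from now on.

\begin{Definition}
\label{dfn:AR}
An integer $c \geq 1$ is an \emph{Artin-Rees number} of $A$ if
\[
  \Tor^A_i(A/A_{\geq c+1},M) \longrightarrow \Tor^A_i(k,M)
\]
is zero for each module $M$ and each $i > d$.
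\end{Definition}

\begin{Theorem}
\label{thm:jumps}
Suppose $\cd A \leq d$. Then $A$ has an Artin-Rees number, and any
Artin-Rees number $c$ satisfies
\[
  t_i(M) \leq t_{i-1}(M) + c
\]
for each module $M$ and each $i > d$.
\end{Theorem}

\begin{proof}
Existence follows from theorem \ref{thm:AR}. Consider the short exact
sequence of right-modules
\[
  0 \rightarrow U \longrightarrow A/A_{\geq c+1} \longrightarrow k
  \rightarrow 0,
\]
where $U = \fm/A_{\geq c+1}$ is finite dimensional with $\deg U \leq
c$. For $i > d$, definition \ref{dfn:AR} shows that the connecting map
\[
  \Tor^A_i(k,M) \longrightarrow \Tor^A_{i-1}(U,M)
\]
is injective. By lemma \ref{lem:estimates}(i), its target vanishes in
degrees larger than $t_{i-1}(M) + c$.
\end{proof}

For $A$ generated in degree one, Backelin's rate is
\[
  \rate A = \sup_{i \geq 2} \frac{t_i(k)-1}{i-1}.
\]

\begin{Corollary}
\label{cor:rate}
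Suppose $\cd A \leq d$, and let $c$ be an Artin-Rees number.
\begin{enumerate}
\item[(i)]
If $A$ is left noetherian and $M$ is finitely generated, then
\[
  \sup_{i \geq 0} \, (t_i(M) - ci)
  = \max_{0 \leq i \leq d} (t_i(M) - ci) < \infty.
\]
\item[(ii)]
If $A$ is generated in degree one, then $\rate A \leq
\max\{c,\gamma+1\}$.
\end{enumerate}
\end{Corollary}

\begin{proof}
Part (i) follows from theorem \ref{thm:jumps}. For (ii), set $r =
\max\{c,\gamma+1\}$. We have $t_1(k) \leq 1$, and for $2 \leq i \leq d$
we have
\[
  t_i(k) \leq i + \gamma \leq 1 + (\gamma+1)(i-1).
\]
So $t_i(k) \leq 1 + r(i-1)$ holds for $1 \leq i \leq d$, and theorem
\ref{thm:jumps} extends it to $i > d$.
\end{proof}

When there is a balanced dualizing complex, an Artin-Rees number can be
read off from Castelnuovo-Mumford regularity.

\begin{Theorem}
\label{thm:explicit_c}
Suppose that $A$ is noetherian with a balanced dualizing complex and
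$\cd A \leq d$. Then
\[
  c = \max\{1, \gamma + \CMreg A\}
\]
is an Artin-Rees number of $A$.
\end{Theorem}

\begin{proof}
Use the notation from the proof of theorem \ref{thm:AR} with $p = 1$,
and put $\Omega_0 = k$. By that proof it is enough to show
\begin{equation}
\label{equ:vanishing}
  \Ext^{d+1}_{A^{\opp}}(T_{c+1},\Omega_{d+1})_0 = 0.
\end{equation}

The exact sequences $0 \rightarrow \Omega_{i+1} \rightarrow F_i
\rightarrow \Omega_i \rightarrow 0$ give
\[
  \CMreg \Omega_{i+1} \leq \max\{\CMreg F_i, \CMreg \Omega_i + 1\}.
\]
Here $\CMreg \Omega_0 = 0$, and $\CMreg F_i = t_i(k) + \CMreg A \leq i
+ c$ for $i \leq d$. By induction, $\CMreg \Omega_{i+1} \leq i + c$ for
$0 \leq i \leq d$. In particular,
\begin{equation}
\label{equ:Omega}
  \Hmo^j(\Omega_{d+1})_{\geq c+d+1-j} = 0
\end{equation}
for each $j$.

As $T_{c+1}$ is torsion and $A$ is noetherian, there is a spectral
sequence
\[
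  \Ext^l_{A^{\opp}}(T_{c+1},\Hmo^j(\Omega_{d+1}))
  \Rightarrow \Ext^{l+j}_{A^{\opp}}(T_{c+1},\Omega_{d+1}).
\]
A non-zero term with $l + j = d+1$ has $j \leq d$, so $l \geq 1$. The
$l$'th module in the minimal free resolution of $T_{c+1}$ is then
generated in degrees at least $c + l = c+d+1-j$. By \eqref{equ:Omega},
the term vanishes in degree zero. This proves \eqref{equ:vanishing}.
\end{proof}

\begin{Observation}
\label{obs:sharp}
The constant in theorem \ref{thm:explicit_c} can be attained. For $A =
k[x]/(x^{c+1})$ with $\deg x = 1$ and $d = 1$, we have $\gamma = 0$,
$\CMreg A = c$, and $t_2(k) = t_1(k) + c$.

Setup \ref{set:blanket} alone does not imply linear growth. In
characteristic zero, let $A$ be the enveloping algebra of the Lie
algebra spanned by the vector fields $x^{j+1}\frac{d}{dx}$ of degree $j
\geq 1$. By Goncharova's theorem \cite{Go}, each $\Tor^A_i(k,k)$ with
$i \geq 1$ has dimension two, and $t_i(k) = (3i^2+i)/2$.
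\end{Observation}

\section{Koszul Veronese subalgebras}
\label{sec:Koszul}

We can now prove the main result. Part (i) extends the theorem of
\cite{Ba} for commutative algebras, as well as \cite[cor.\ 5.9]{KWZ}.

\begin{Theorem}
\label{thm:Koszul}
Suppose that $A$ is generated in degree one and has $\cd A \leq d$. Let
$c$ be an Artin-Rees number, let $n \geq \max\{c,\gamma+1\}$, and set
$V = A^{(n)}$.
\begin{enumerate}
\item[(i)]
The algebra $V$ is Koszul.
\item[(ii)]
Each bounded below $A$-module $M$ has
\[
  \Extreg_V M^{(n)}
  \leq \max_{0 \leq i \leq d} \big( \lceil t_i(M)/n \rceil - i \big).
\]
\item[(iii)]
If $A$ is left noetherian, then each finitely generated $V$-module $L$
has $\Extreg_V L < \infty$, and $L_{\geq s}(s)$ has a linear minimal
free resolution for each $s \geq \Extreg_V L$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Corollary \ref{cor:rate}(ii) gives $t_i(k) \leq 1 + n(i-1)$ for each $i
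\geq 1$, so proposition \ref{prp:Veronese} applies. This proves (i).

Since $c \leq n$, theorem \ref{thm:jumps} gives
\[
  \lceil t_i(M)/n \rceil - i \leq \lceil t_{i-1}(M)/n \rceil - (i-1)
\]
for $i > d$. So the supremum in proposition \ref{prp:Veronese} is
attained at an index which is at most $d$. This proves (ii).

For (iii), place $L_j$ in degree $nj$ and form the finitely generated
graded $A$-module $M = A \otimes_V L$. As a $V$-bimodule, $A$ is the
direct sum of its parts in the residue classes of degrees modulo $n$,
and the part in class zero is $V$. Hence $M^{(n)} \cong L$. As $A$ is
left noetherian, $t_i(M) < \infty$ for each $i$, so (ii) gives
$\Extreg_V L < \infty$. The last assertion follows from (i) and lemma
\ref{lem:estimates}(iii).
\end{proof}

The Koszul property is left-right symmetric, so the theorem applied to
$A$ or $A^{\opp}$ gives the following.

\begin{Corollary}
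\label{cor:either_side}
Suppose that $A$ is generated in degree one, and that its local
cohomology has finite cohomological dimension on at least one side.
Then $A^{(n)}$ is Koszul for all large $n$.
\end{Corollary}

Finally, consider the algebras of \cite{Jo}. The next theorem is a form
of \cite[thm.\ 3.1]{Jo} which does not assume that $A$ is Koszul. The
proof is the regularity induction familiar from the commutative theory.
For a polynomial algebra, $\gamma = \CMreg A = 0$, and the case $n = 1$
is the result of Eisenbud and Goto.

\begin{Theorem}
\label{thm:effective}
Suppose that $A$ is noetherian, generated in degree one, and has a
balanced dualizing complex. Take $d$ with $\cd A \leq d$, and let
\[
  n \geq \gamma + \max\{1,\CMreg A\}.
\]
Then $V = A^{(n)}$ is Koszul. If $M$ is a finitely generated $A$-module
and $s \geq \CMreg M + \gamma$, then the $V$-module $\bigoplus_{j \geq
0} M_{s+nj}$, graded by $j$, has a linear minimal free resolution.
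\end{Theorem}

\begin{proof}
The Koszul property follows from theorems \ref{thm:explicit_c} and
\ref{thm:Koszul}.

Let $\mathcal{C}$ be the class of finitely generated $A$-modules $N$
with $\CMreg N \leq -\gamma$. It contains $M(s)$, so it is enough to
show that $(N_{\geq 0})^{(n)}$ has a linear free resolution for each
$N$ in $\mathcal{C}$. Such a resolution is automatically minimal.

By lemma \ref{lem:generators}, a module $N$ in $\mathcal{C}$ is
generated in non-positive degrees. Since $A$ is generated in degree
one, $N_{\geq 0}$ is generated by $N_0$, and there is an exact sequence
\begin{equation}
\label{equ:cover}
  0 \rightarrow Z \longrightarrow A \otimes_k N_0
  \longrightarrow N_{\geq 0} \rightarrow 0
\end{equation}
with $Z$ concentrated in positive degrees. The finite dimensional
module $N/N_{\geq 0}$ sits in negative degrees, so
\[
  \CMreg N_{\geq 0}
  \leq \max\{\CMreg N, \CMreg(N/N_{\geq 0}) + 1\} \leq 0.
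\]
Hence \eqref{equ:cover} gives $\CMreg Z \leq \max\{1,\CMreg A\}$. By the
choice of $n$, the module $\widetilde{N} = Z(n)$ is again in
$\mathcal{C}$.

Applying $(-)^{(n)}$ to \eqref{equ:cover} gives an exact sequence
\[
  0 \rightarrow (\widetilde{N}_{\geq 0})^{(n)}(-1)
  \longrightarrow V \otimes_k N_0
  \longrightarrow (N_{\geq 0})^{(n)} \rightarrow 0.
\]
Repeating the construction with $\widetilde{N}$, and so on, and
splicing the resulting sequences produces a linear free resolution.
\end{proof}

\end{document}
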